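\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\kk}{\mathsf k}
\newcommand{\cO}{\mathcal O}
\newcommand{\fD}{\mathfrak D}
\newcommand{\tS}{\widetilde S}
\newcommand{\tV}{\widetilde V}
\newcommand{\tF}{\widetilde F}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}

\title{The Jordan types of commuting nilpotent matrices, up to a bounded error}
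\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Jordan type of a nilpotent matrix is the partition that lists the sizes of
its Jordan blocks. One obtains commuting nilpotent matrices by fixing a Jordan
matrix and raising each of its blocks to various powers. We prove that this
construction accounts for all commuting Jordan types, up to an error that depends
only on the numbers of blocks. If partitions $P$ with $s$ parts and $Q$ with $r$
parts are the types of commuting matrices, then lowering each part of $P$ by at
most $2r-2$, and each part of $Q$ by at most $2s-2$, gives a pair of this special
kind. The bound $2s-2$ cannot be lowered by more than two. We prove corresponding
theorems for any number of commuting matrices, and for the orthogonal and
symplectic Lie algebras. When the ratios of the parts of $Q$ are generic, we
describe the possible $P$ exactly, in terms of finite sets that are independent
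of the sizes of the parts. This gives the asymptotic number of commuting pairs
with prescribed numbers of parts.\footnote{{\bf keywords}: Jordan type,
commuting nilpotent matrices, almost rectangular partition, Newton polygon.}
\end{abstract}

\section{Introduction}\label{intsec}

Let $\kk$ be a field. We write a partition as $P=(P_1\ge P_2\ge\cdots)$, with
$P_i=0$ for large $i$, and we write $P\cup Q$ for the partition formed by the
parts of $P$ together with those of $Q$. Partitions $P^{(1)},\ldots,P^{(d)}$ of
$n$ are said to \emph{commute} over $\kk$ if they are the Jordan types of $d$
pairwise commuting nilpotent $n\times n$ matrices over $\kk$.

\begin{question}\label{mainquest}
Which partitions commute?
\end{question}

For $d=2$ this is the central open problem of the survey \cite{Kos}. Most work
has concerned its extreme case. Over an infinite field there is a largest
partition $\fD(P)$, in the dominance order, that commutes with $P$. P.~Oblak
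conjectured a recursion for $\fD(P)$. A.~Iarrobino and L.~Khatami, who denote
this partition by $Q(P)$, proved that the recursion gives a lower bound
\cite{IK}, and R.~Basili proved equality \cite{Bas2}; see also \cite{IKM}.
Hence two commuting partitions satisfy the explicit inequalities
\begin{equation}\label{domeq}
Q\le\fD(P),\qquad P\le\fD(Q).
\end{equation}
These are far from sufficient. For instance, the first says nothing when all
parts of $P$ are equal.

In the other direction there is a simple construction. The $p$-th power of a
nilpotent Jordan block $J_M$ has type $[M]^p$, the partition with parts
$\lceil (M-b)/p\rceil$, $0\le b<p$. It is \emph{almost rectangular} (AR): its
nonzero parts differ by at most one. An \emph{AR refinement} of a partition $R$
is a partition of the form
\begin{equation}\label{AReq}
[R_1]^{p_1}\cup[R_2]^{p_2}\cup\cdots,\qquad p_i\ge1 .
\end{equation}
This is the type of $\bigoplus_iJ_{R_i}^{p_i}$. So any collection of AR
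refinements of one partition commutes over every field, as J.~R.~Britnell and
M.~Wildon observed for pairs \cite[Proposition 4.5]{BrWi}.

\subsection{A converse to the AR construction.}

We say that $P'$ is an \emph{$e$-trimming} of $P$ if
\[
P_i-e\le P'_i\le P_i\qquad\text{for all }i .
\]
In particular $P'$ has no more parts than $P$. Our main result is

\medskip\noindent
{\bf Theorem \ref{pairthm}.} \emph{Suppose that $P$ has $s$ parts, that $Q$ has
$r$ parts, and that they commute over some field. Then there are a
$(2r-2)$-trimming of $P$ and a $(2s-2)$-trimming of $Q$ that are AR refinements
of the same partition.}

\medskip
The trimmed partitions commute, and fewer than $2rs$ of the $n$ boxes have been
removed from each. Thus the theorem answers Question~\ref{mainquest} for pairs
up to an error independent of $n$. For $r=1$ it is the classical fact that only
AR partitions commute with $(n)$. The bound $2s-2$ cannot be replaced by
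anything smaller than $2s-4$ (Example~\ref{sharpex}).

The method does not use irreducibility of a commuting variety, and it applies to
any number of matrices.

\medskip\noindent
{\bf Theorem \ref{tuplethm}.} \emph{Suppose that $P^{(1)},\ldots,P^{(d)}$ commute
over some field and have $s_1,\ldots,s_d$ parts. Then they have
$2(s_1+\cdots+s_d-1)$-trimmings that are all AR refinements of the same
partition.}

\medskip
In the orthogonal and symplectic Lie algebras a single parity condition has to
be added (Theorem~\ref{classicalthm}).

In Section~\ref{gensec} we analyze the error itself. For fixed $r$ and $s$, all
but a proportion $O(1/n)$ of the partitions $Q$ of $n$ with $r$ parts are
\emph{$s$-generic} (Definition~\ref{gendef}). For these $Q$,
Theorem~\ref{genthm} shows that the partitions with $s$ parts commuting with $Q$
are exactly the
\[
[Q_1+\delta_1]^{\ell_1}\cup\cdots\cup[Q_r+\delta_r]^{\ell_r},
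\qquad \ell_1+\cdots+\ell_r=s,
\]
where $\delta$ runs over a finite set that depends only on $\kk$, on $\ell$, and
on the order of the ratios $Q_i/\ell_i$. We make this set explicit in several
cases, including $r=2$. It follows that for $r\le s$ the number of commuting
pairs with $s$ and $r$ parts is asymptotic to a constant times $n^{r-1}$
(Corollary~\ref{countcor}).

To prove Theorem~\ref{pairthm}, we regard the underlying space $V$ as a module
over $\kk[[x,y]]$. We first show that $V$ is killed by the equation $f$ of a
plane curve that meets the axes with multiplicities exactly $r$ and $s$
(Lemma~\ref{liftlem}). Next we enlarge the ring $S$ of this curve to a ring
$\tS$, by separating the slopes of the Newton polygon of $f$ and adjoining all
Laurent monomials of nonnegative weight. On each factor of $\tS$, both $x$ and
$y$ are powers of a single element times units. So their types on any
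$\tS$-module are AR refinements of one partition (Lemma~\ref{powerlem}). The key
estimate is that $x^{r-1}$ and $y^{s-1}$ multiply $\tS$ into $S$
(Lemma~\ref{conductorlem}). It yields a large subquotient of $V$ that is an
$\tS$-module (Proposition~\ref{subquotprop}). Here is a simple case in which the
theorem improves on \eqref{domeq}.

\begin{example}
Let $P=(4m,4m,4m)$ and $Q=(6m,3m,3m)$, with $m\ge5$. Then $\fD(P)=(12m)$ and
$\fD(Q)=(6m+2,6m-2)$, so \eqref{domeq} holds. Suppose that $4$-trimmings $P',Q'$
were AR refinements of $R$. The part $Q'_1\in[6m-4,6m]$ is far from the other
parts of $Q'$, so it is itself a part of $R$. It is then a sum of $j$ parts of
$P'$, for some $j\le3$, and lies in $[4jm-4j,4jm]$. This is impossible. Hence
$P$ and $Q$ do not commute over any field.
\end{example}

\subsection{Some open questions.}

Theorem~\ref{pairthm} does not decide whether a pair close to the AR
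construction commutes. It gives no information when the parts of $P$ are less
than $2r-1$ and those of $Q$ are less than $2s-1$. For generic $Q$ the exact
problem reduces to the finite sets $\Delta(\ell,\sigma)$ of
Definition~\ref{datumdef}, which we bound but do not compute in general.

\begin{question}
Is there a combinatorial description of $\Delta(\ell,\sigma)$?
\end{question}

\begin{question}
Does Theorem~\ref{tuplethm} hold with an error $C\max_k s_k$, where $C$ is
independent of $d$?
\end{question}

\subsubsection{What else is known?}

Complete lists of the partitions commuting with $Q$ are known for a few shapes.
Oblak determined the commuting pairs in which both partitions have two parts,
and the partitions that commute with all others \cite{Obl}. The case $Q=(m,m)$
is treated in \cite{BDKOS}. Khatami and T.~Ko\v{s}ir treated the hooks $(m,1^j)$
\cite{KhKo}. They found that a partition commuting with such a hook contains an
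AR subpartition of $m$, $m-1$ or $m-2$. This is the closest precedent we know
for our necessary condition. The Box Theorem of J.~Irving, Ko\v{s}ir and
M.~Mastnak \cite{IKM} lists those $P$ for which $\fD(P)=Q$.

Valuations of matrices over a power series ring were used by M.~Boij, Iarrobino
and Khatami to study the case of two blocks \cite{BIK}. The passage from $S$ to
$\tS$ is modelled on the slope estimates and isogenies for $F$-crystals in
N.~Katz's paper \cite{Kat}, and Lemma~\ref{monomiallem} is a form of the
classical estimate for the conductor of a plane curve by its Newton polygon.
The rank two bound in the proof of Theorem~\ref{genthm} is familiar from affine
Springer fibers \cite{GKM}.

\section{The algebras $S$ and $\tS$.}\label{algsec}

Put $\cO=\kk[[y]]$ and $K=\kk((y))$. We extend the valuation $\val$ of $K$, with
$\val y=1$, to an algebraic closure of $K$. If $z$ is a nilpotent operator on a
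finite dimensional space $V$, we write $P(z,V)$ for its Jordan type. It has
$\dim V/zV$ parts.

\subsection{A curve that supports $V$.}

We call $f\in\cO[x]$ a \emph{curve of degree $r$ and height $s$} if it is monic
of degree $r$, if $f\equiv x^r \bmod y$, and if $\val f(0)=s<\infty$. The
valuations of its roots are its \emph{slopes}. They are positive rational
numbers, and their sum, with multiplicities, is $s$.

\begin{lemma}\label{liftlem}
Let $x,y$ be commuting nilpotent operators on $V\ne0$, with $s$ and $r$ Jordan
blocks respectively. Then $V\cong F/F'$ as an $\cO$-module, where $F=\cO^r$, and
$x$ is induced by a matrix $X$ over $\cO$ whose characteristic polynomial $f$ is
a curve of degree $r$ and height $s$. In particular $f$ kills $V$.
\end{lemma}

\begin{proof}
Choose a surjection $F\to V$ that induces an isomorphism $F/yF\to V/yV$, and let
$F'$ be its kernel. Lift $x$ to an endomorphism $X_0$ of $F$. The submodule
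$N=X_0F+F'$ is free of rank $r$, and $F/N=V/xV$ has dimension $s$.

Consider the map $F/yF\to N/yN$ induced by $X_0$. Its kernel and cokernel have
the same dimension $j$, and the cokernel is spanned by the image of $F'$. Choose
a basis of $F$ whose first $j$ vectors reduce to a basis of the kernel. Define
$\Phi:F\to F'$ by sending these to elements that give a basis of the cokernel,
and the other basis vectors to zero. Then $X=X_0+\Phi$ lifts $x$ and induces a
bijection $F/yF\to N/yN$. By Nakayama's lemma $XF=N$, so $\val\det X=s$. Modulo
$y$, the matrix $X$ is the nilpotent operator $x$ on $V/yV$. The last assertion
is the Cayley--Hamilton theorem.
\end{proof}

\subsection{Monomials that lie on the curve.}

Let $f$ be a curve of degree $r$ and height $s$. Since $K$ is complete, $f$
factors as $\prod_\lambda f_\lambda$, where $f_\lambda\in\cO[x]$ is monic, of
degree $r_\lambda\geq1$, and all its roots have valuation $\lambda$. Thus
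\[
\cO[x]/(f)\ \subset\ K[x]/(f)=\prod_\lambda K[x]/(f_\lambda).
\]
The element $x$ is invertible in $K[x]/(f)$. Let $\pi_\lambda$ be the idempotent
of the factor with slope $\lambda$, and put
\begin{equation}\label{Gammaeq}
\Gamma(\lambda)=\sum_\mu r_\mu\min(\lambda,\mu)\ \le\ \min(s,\,r\lambda).
\end{equation}

\begin{lemma}\label{monomiallem}
Let $i,j\in\mathbb Z$. If $i\lambda+j>\Gamma(\lambda)-\lambda-1$, then
$x^iy^j\pi_\lambda\in\cO[x]/(f)$.
\end{lemma}

\begin{proof}
Give a Laurent polynomial $\sum a_bx^b$ over $K$ the weight
$\min_b(\val a_b+b\lambda)$. We use the following standard facts on Newton
polygons. The polynomial $f_\lambda$ has weight $r_\lambda\lambda$, attained by
both its leading and its constant term. The polynomial $g=f/f_\lambda\in\cO[x]$
has weight $w=\Gamma(\lambda)-r_\lambda\lambda$, attained by just one term
$g_0$, because $g$ has no root of valuation $\lambda$.

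For real $\omega$, let $C(\omega)\subset K[x]/(f_\lambda)$ consist of the classes
of the polynomials of degree less than $r_\lambda$ and weight at least $\omega$.
Reducing by the leading term of $f_\lambda$ shows that
$xC(\omega)\subset C(\omega+\lambda)$. Reducing by its constant term shows that
$x^{-1}C(\omega)\subset C(\omega-\lambda)$. So a Laurent polynomial of weight
$\omega'$ multiplies $C(\omega)$ into $C(\omega+\omega')$.

Write $g=g_0(1-\varepsilon)$, where $\varepsilon$ has positive weight. The series
$g^{-1}=g_0^{-1}\sum_{m\ge0}\varepsilon^m$ converges in $K[x]/(f_\lambda)$, and
$1\in C(0)$. Hence $x^iy^jg^{-1}\in C(i\lambda+j-w)$. Represent this class by a
polynomial $h$ of degree less than $r_\lambda$. Every coefficient of $h$ has
valuation at least
\[
i\lambda+j-w-(r_\lambda-1)\lambda=i\lambda+j-\Gamma(\lambda)+\lambda>-1 .
\]
These valuations are integers, so $h\in\cO[x]$. Finally, $gh$ is congruent to
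$x^iy^j$ modulo $f_\lambda$ and to zero modulo $g$, so $gh=x^iy^j\pi_\lambda$.
\end{proof}

\subsection{The algebra $\tS$.}

Now let $f_k\in\cO[x_k]$, for $1\le k\le d$, be curves of heights $s_k$. For
pairs of matrices we need only $d=1$. Put
\[
S=\cO[x_1,\ldots,x_d]/(f_1,\ldots,f_d),\qquad c=s_1+\cdots+s_d-1 .
\]
The algebra $S$ is free over $\cO$. Each vector
$\lambda=(\lambda_1,\ldots,\lambda_d)$, where $\lambda_k$ is a slope of $f_k$,
gives an idempotent $\pi_\lambda=\prod_k\pi_{\lambda_k}$ of $S\otimes K$. These
idempotents are orthogonal and have sum $1$.

\begin{definition}
The \emph{$\lambda$-weight} of a Laurent monomial
$u=y^jx_1^{i_1}\cdots x_d^{i_d}$ is $j+\sum_ki_k\lambda_k$. We let
$\tS\subset S\otimes K$ be the $\cO$-span of all $u\pi_\lambda$ such that $u$
has nonnegative $\lambda$-weight. It is an algebra containing $S$.
\end{definition}

\begin{lemma}\label{conductorlem}
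We have $y^c\tS\subset S$. If $d=1$ and $f_1$ has degree $r$, then also
$x_1^{r-1}\tS\subset S$.
\end{lemma}

\begin{proof}
Let $u=y^j\prod x_k^{i_k}$ have $\lambda$-weight at least $c$. Choose integers
$j_k$ with $s_k-1\le i_k\lambda_k+j_k<s_k$. By \eqref{Gammaeq} and
Lemma~\ref{monomiallem}, each $x_k^{i_k}y^{j_k}\pi_{\lambda_k}$ lies in $S$.
Moreover $j-\sum j_k>c-\sum s_k=-1$. So $u\pi_\lambda\in S$. For the second
assertion, note that $(r-1)\lambda>\Gamma(\lambda)-\lambda-1$ by
\eqref{Gammaeq}.
\end{proof}

For a given $\lambda$, the weights of monomials form a group
$\frac1q\mathbb Z$. Put $p_k=q\lambda_k$, and choose a monomial $t$ of weight
$1/q$. The positive integers $q,p_1,\ldots,p_d$ have no common factor.

\begin{lemma}\label{powerlem}
Let $W$ be a finite dimensional $\tS$-module on which $y$ is nilpotent. Then $t$
is nilpotent on $\pi_\lambda W$. If $(M_1,M_2,\ldots)$ is its type, then
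\[
P(x_k,\pi_\lambda W)=\bigcup_i[M_i]^{p_k},\qquad
P(y,\pi_\lambda W)=\bigcup_i[M_i]^{q}.
\]
Hence the types of $y,x_1,\ldots,x_d$ on $W$ are AR refinements of one
partition.
\end{lemma}

\begin{proof}
The monomials $yt^{-q}$ and $x_kt^{-p_k}$ have weight zero, so they are units of
the commutative ring $\tS\pi_\lambda$. Therefore, on $\pi_\lambda W$, the powers
of $y$ have the same ranks as those of $t^q$, and the powers of $x_k$ have the
same ranks as those of $t^{p_k}$. Take the union over all $\lambda$.
\end{proof}

\subsection{From $S$-modules to $\tS$-modules.}

If $V'$ is a $z$-stable subquotient of $V$, then $P(z,V')_i\le P(z,V)_i$ for all
$i$. Also $P(z,z^eV)_i=\max(P(z,V)_i-e,0)$. These two facts give the next lemma.

\begin{lemma}\label{comparelem}
Let $\varphi:V\to V'$ and $\psi:V'\to V$ commute with $z$, and suppose that
$\psi\varphi$ is $z^e$ times an automorphism commuting with $z$. Then
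$P(z,V')_i\ge P(z,V)_i-e$ for all $i$.
\end{lemma}

\begin{proof}
The space $z^eV=\psi(\varphi V)$ is a subquotient of $V'$.
\end{proof}

Let $V$ be a finite dimensional $S$-module on which $y$ is nilpotent. Put
$\tV=\tS\otimes_SV$. By Lemma~\ref{conductorlem}, $\tS$ is finite over $\cO$, so
$\tV$ is finite dimensional. If $\gamma\in S$ satisfies $\gamma\tS\subset S$,
there are $S$-linear maps
\begin{equation}\label{mapseq}
\varphi:V\to\tV,\ \ v\mapsto1\otimes v,\qquad
\psi:\tV\to V,\ \ a\otimes v\mapsto(\gamma a)v .
\end{equation}
Both composites are multiplication by $\gamma$.

\begin{proposition}\label{subquotprop}
Let $\mathfrak a$ be an ideal of $\tS$ that is contained in $S$, and let
$W=\mathfrak a\tV$. If $z$ is one of $y,x_1,\ldots,x_d$ and
$z^e\in\mathfrak a$, then $P(z,W)$ is a $2e$-trimming of $P(z,V)$.
\end{proposition}

\begin{proof}
For $\gamma\in\mathfrak a$ we have $\gamma(a\otimes v)=1\otimes(\gamma a)v$. So
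$W\subset\varphi(V)$ is a subquotient of $V$, and $P(z,W)_i\le P(z,V)_i$. On the
other hand $W\supset z^e\tV$. Applying Lemma~\ref{comparelem} to
\eqref{mapseq}, with $\gamma=z^e$, we get
\[
P(z,W)_i\ge P(z,\tV)_i-e\ge P(z,V)_i-2e .\qedhere
\]
\end{proof}

\section{Bounds for commuting Jordan types.}\label{mainsec}

\begin{theorem}\label{pairthm}
Suppose that $P$ has $s$ parts, that $Q$ has $r$ parts, and that they commute
over some field. Then there are a $(2r-2)$-trimming of $P$ and a
$(2s-2)$-trimming of $Q$ that are AR refinements of the same partition.
\end{theorem}

\begin{proof}
Let $x,y$ be commuting operators on $V$ of types $P,Q$. By Lemma~\ref{liftlem},
$V$ is a module over $S=\cO[x]/(f)$, where $f$ has degree $r$ and height $s$. By
Lemma~\ref{conductorlem}, the ideal $\mathfrak a=x^{r-1}\tS+y^{s-1}\tS$ lies in
$S$. Apply Proposition~\ref{subquotprop} and Lemma~\ref{powerlem} to
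$W=\mathfrak a\tV$.
\end{proof}

\begin{example}[Sharpness]\label{sharpex}
We use Oblak's recursion \cite{Bas2,IKM}. If $P$ has $n_a$ parts equal to $a$,
choose a part $a$ that maximizes $an_a+(a-1)n_{a-1}+2\sum_{b>a}n_b$. This
maximum is the first part of $\fD(P)$. The remaining parts are found by deleting
the parts $a$ and $a-1$, lowering the larger parts by two, and repeating.

Let $s\ge3$, $r=s-1$ and $h=s-2$. Choose $Q$ with $r$ parts such that
consecutive terms of $Q_1>\cdots>Q_r>Q_1/2$ differ by at least $10s$. Put
\[
P=(Q_2+2,\ldots,Q_r+2)\cup[Q_1-2h]^2 .
\]
The recursion gives $\fD(P)=Q$, so $P$ and $Q$ commute over an infinite field.

Suppose that a trimming $P'$ of $P$, by any amount, and a $(2h-1)$-trimming $Q'$
of $Q$ are AR refinements of $R$. The parts of $Q'$ are far apart, so $R=Q'$.
Since $Q'_1>P_1$, the part $Q'_1$ must be split in $P'$. Since $P'$ has at most
$r+1$ parts, $Q'_1$ is split in two and no other part is split. The two halves
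are the smallest parts of $P'$. So $Q'_1\le P_r+P_{r+1}=Q_1-2h$, a
contradiction. Thus some part of $Q$ has to be lowered by at least $2s-4$.
\end{example}

\begin{theorem}\label{tuplethm}
Suppose that $P^{(1)},\ldots,P^{(d)}$ commute over some field and have
$s_1,\ldots,s_d$ parts. Then they have $2(s_1+\cdots+s_d-1)$-trimmings that are
all AR refinements of the same partition.
\end{theorem}

\begin{proof}
Jordan types do not change under field extension, so we may take $\kk$ infinite.
Let $x_1,\ldots,x_d$ be commuting operators on $V$ of the given types. Among
their linear combinations choose one, $y$, whose number $r$ of Jordan blocks is
smallest. Lemma~\ref{liftlem}, applied to $x_k$ and $y$, gives a matrix $X_k$
and a curve $f_k$ of degree $r$ and height $s_k$. So $V$ is an $S$-module.

We claim that all slopes of $f_k$ are at least $1$. For $\tau\in\kk$, the matrix
$X_k+\tau y$ lifts $x_k+\tau y$. Hence
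\[
r\le\dim V/(x_k+\tau y)V\le\val\det(X_k+\tau y)=\sum_\theta\val(\theta+\tau y),
\]
where $\theta$ runs over the $r$ roots of $f_k$. For all but finitely many $\tau$
the right side equals $\sum_\theta\min(\val\theta,1)$. This proves the claim.

It follows that $x_k/y\in\tS$. So the ideal $\mathfrak a=y^c\tS\subset S$
contains every $x_k^c$. Apply Proposition~\ref{subquotprop} and
Lemma~\ref{powerlem} to $W=y^c\tV$.
\end{proof}

The next theorem treats the other classical Lie algebras.

\begin{theorem}\label{classicalthm}
Let $\operatorname{char}\kk\ne2$, and let $x_1,\ldots,x_d$ be commuting nilpotent
elements of $\mathfrak{so}(V)$ or of $\mathfrak{sp}(V)$, with $s_1,\ldots,s_d$
Jordan blocks. Then there is a list of positive integer vectors
$(M_i;p_{i1},\ldots,p_{id})$ such that
\begin{enumerate}[i.]
\item for each $k$, the partition $\bigcup_i[M_i]^{p_{ik}}$ is a
$12(s_1+\cdots+s_d)$-trimming of $P(x_k,V)$;
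\item each vector in which some $p_{ik}$ is even occurs an even number of times.
\end{enumerate}
Conversely, given a list satisfying {\rm ii}, one can lower each $M_i$ by at most
one so that the partitions in {\rm i} are the types of commuting elements of an
orthogonal Lie algebra. The same holds with ``symplectic'' in place of
``orthogonal''.
\end{theorem}

\begin{proof}
We may take $\kk$ algebraically closed. Choose $y$ and $f_k$ as in the preceding
proof, and replace $f_k(x_k,y)$ by the monic polynomial
$\pm f_k(x_k,y)f_k(-x_k,-y)$. The slopes are still at least $1$, and now
$c=2\sum s_k-1$. The involution $\iota$ that negates $y$ and all $x_k$ acts on
$S$ and on $\tS$, and it fixes each $\pi_\lambda$. For a module $N$, let $N^\vee$
be the dual space with the action twisted by $\iota$. The bilinear form gives
$V^\vee\cong V$.

Composing the maps \eqref{mapseq}, for $\gamma=y^c$, with their duals gives
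$S$-linear maps between $\tV$ and $\tV^\vee$ whose composites are $\pm y^{2c}$.
An $S$-linear map between $\tS$-modules becomes $\tS$-linear when multiplied by
$y^c$, because $y^c\tS\subset S$. So there are $\tS$-linear maps between $\tV$
and $\tV^\vee$ whose composites are $\pm y^{4c}$.

Fix $\lambda$ such that $q,p_1,\ldots,p_d$ are not all odd. They are not all even
either. From one variable of odd and one of even exponent we can form a monomial
$u$ of weight zero and odd degree, so that $\iota(u)=-u$. Write
$\kk^*=A\sqcup(-A)$. Decompose $\pi_\lambda\tV=N_+\oplus N_-$ according as the
eigenvalues of the unit $u$ lie in $A$ or in $-A$. The summand of
$\pi_\lambda\tV^\vee$ with eigenvalues in $A$ is $N_-^\vee$, on which $t$ has the
same type as on $N_-$. Since $y^{4c}$ is a unit times $t^{4cq}$,
Lemma~\ref{comparelem} shows that the types of $t$ on $N_+$ and $N_-$ differ by
at most $4cq$ in each part. The same is then true on $y^cN_+$ and $y^cN_-$.

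Now take the list that Lemma~\ref{powerlem} attaches to $W=y^c\tV$. For each such
$\lambda$, replace the types of $t$ on $y^cN_+$ and $y^cN_-$ by two copies of
their termwise minimum. This achieves ii. Since $p_k\ge q$, it lowers each part
of $P(x_k,W)$ by at most $4c$. The total trimming is at most $6c$, which gives i.

For the converse, $J_M$ is skew-adjoint for a nondegenerate symmetric form if $M$
is odd, and for an alternating one if $M$ is even. So are its odd powers. This
realizes a vector with all $p_{ik}$ odd, once $M_i$ has the right parity. Two
equal vectors are realized by the operators $B\oplus(-B^{T})$, with
$B=J_{M_i}^{p_{ik}}$, on the sum of a space and its dual.
\end{proof}

\begin{corollary}\label{limitcor}
Fix $\kk$ and $s_1,\ldots,s_d$. Consider the commuting tuples of partitions of
$n$ in which $P^{(k)}$ has at most $s_k$ parts. The limit points of
$(P^{(1)}/n,\ldots,P^{(d)}/n)$, as $n\to\infty$, are exactly the following.
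Choose positive reals $\rho_i$ with sum $1$ and positive integers $p_{ik}$ with
$\sum_ip_{ik}\le s_k$. The $k$-th component has $p_{ik}$ parts equal to
$\rho_i/p_{ik}$, for each $i$.
\end{corollary}

\begin{proof}
These points are limits of the construction \eqref{AReq}. Conversely,
Theorem~\ref{tuplethm} gives a partition $R$ of $n-O(1)$ with boundedly many
parts, each split into boundedly many pieces. Pass to a subsequence along which
the numbers of pieces are constant and $R/n$ converges.
\end{proof}

\begin{corollary}\label{finitecor}
A partition $Q$ with $r$ parts commutes with at most $(2rs^2)^r(2r)^s$ partitions
having $s$ parts, whatever the value of $n$.
\end{corollary}

\begin{proof}
In Theorem~\ref{pairthm} there are at most $(2s)^r$ choices for the trimming $Q'$
of $Q$, and at most $r^r$ ways to group its parts into those of $R$. There are
then at most $s^r$ choices for the refinement $P'$, and $(2r)^s$ for $P$.
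\end{proof}

\section{Partitions commuting with a generic $Q$.}\label{gensec}

In this section $\kk$ is any field, and $[r]=\{1,\ldots,r\}$.

\begin{definition}\label{gendef}
A partition $Q$ with $r$ parts is \emph{$s$-generic} if the $rs$ numbers $Q_i/a$,
for $i\in[r]$ and $1\le a\le s$, differ from each other and from zero by at least
$10s$. Let $\ell=(\ell_1,\ldots,\ell_r)$ be positive integers with sum $s$. We
let $\sigma=\sigma(Q,\ell)$ be the ordering of $[r]$ by decreasing $Q_i/\ell_i$.
A \emph{crossing} is a pair $i<j$ such that $j$ precedes $i$ in $\sigma$. For a
crossing we have $\ell_i>\ell_j$.
\end{definition}

\begin{definition}\label{datumdef}
Put $\bar\cO=\cO/(y^s)$ and $Y=\diag(y^{\ell_1},\ldots,y^{\ell_r})$. A
\emph{local datum} of type $\ell$ consists of
\begin{enumerate}[i.]
\item a lower triangular matrix $U$ and an upper triangular matrix $U'$ in
$\GL_r(\bar\cO)$, with the same diagonal, whose $(i,j)$ entries vanish when
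$\ell_i\ne\ell_j$;
\item submodules $L,L'\subset\bar\cO^r$ with $YUL\subset L$ and
$YU'L'\subset L'$.
\end{enumerate}
For $T\subset[r]$, let $a(T)$ and $a'(T)$ be the codimensions over $\kk$ of the
projections $\pr_TL$ and $\pr_TL'$ in $\bar\cO^T$. Put
\[
\nu(T)=a'(T)+a([r]\setminus T)-a([r]).
\]
For an ordering $\pi$ of $[r]$, put $\mu^\pi_i=\nu(T\cup\{i\})-\nu(T)$, where $T$
is the set of indices that come after $i$. We let
$\Delta(\ell,\sigma)\subset\mathbb Z^r$ be the set of vectors
$\mu^\sigma-\mu^{\id}$ arising from all local data of type $\ell$. Here $\id$ is
the natural ordering.
\end{definition}

Adding an index to $T$ increases each of $a(T)$ and $a'(T)$ by an amount between
$0$ and $s$. So $|\mu_i^\pi|\le s$, and $\Delta(\ell,\sigma)$ is finite. Its
definition does not involve the parts of $Q$.

For $D\in\mathbb Z^r$ write $y^D=\diag(y^{D_1},\ldots,y^{D_r})$.

\begin{proposition}\label{typeprop}
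Let $Q$ be $s$-generic, and let $|D_i-Q_i|\le s$ for all $i$. Fix a local datum
of type $\ell$. Suppose that $G\in\GL_r(\cO)$ commutes with $Y$, that
$G'=y^{-D}Gy^D\in\GL_r(\cO)$, and that $G,G'$ reduce to $U,U'$. Let
$F,F_1\subset\cO^r$ be the preimages of $L,L'$. Then $x=YG$ acts on
$V=F/y^DF_1$, and
\[
P(y,V)=(D_i+\mu_i^{\id})_{i\in[r]},\qquad
P(x,V)=\bigcup_i[D_i+\mu_i^\sigma]^{\ell_i},
\]
where $\sigma=\sigma(Q,\ell)$.
\end{proposition}

\begin{proof}
We have $y^DF_1\subset y^s\cO^r\subset F$, and both $F$ and $y^DF_1$ are stable
under $YG$. Call an integer $m\ge0$ \emph{good} if it is at distance at least
$2s$ from every $Q_i/\ell_i$. Then $|m\ell_i-D_i|\ge s$ for all $i$, and
$T=\{i:m\ell_i<D_i\}$ is the initial segment $\{i:Q_i/\ell_i>m\}$ of $\sigma$.
Write $T^c=[r]\setminus T$.

Both $G^mF$ and $F_1$ lie between $y^s\cO^r$ and $\cO^r$. So the
$T^c$-component of any element of $x^mF=Y^mG^mF$ lies in $y^Dy^s\cO^{T^c}$, which
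is contained in $y^DF_1$. Likewise the $T$-component of any element of $y^DF_1$
lies in $Y^my^s\cO^T\subset x^mF$. Hence
\[
x^mF+y^DF_1=Y^m\pr_T(G^mF)\ \oplus\ y^D\pr_{T^c}F_1 .
\]
Among the indices with a given value of $\ell_i$, the set $T$ is an initial
segment of the natural order. So $U$ preserves $\bar\cO^{T^c}$ and induces an
automorphism of the quotient $\bar\cO^T$. Therefore $\pr_T(G^mF)$ has codimension
$a(T)$ in $\cO^T$. Since $F$ has codimension $a([r])$ in $\cO^r$, we obtain
\begin{equation}\label{coreq}
\dim V/x^mV=m\sum_{i\in T}\ell_i+\sum_{i\in T^c}D_i+\nu(T^c).
\end{equation}

The left side equals $\sum_j\min(m,P_j)$, where $P=P(x,V)$. The good integers
form $r+1$ runs, each of at least three consecutive integers, and
\eqref{coreq} is linear on each run. Thus no part of $P$ lies in the interior of
a run. The slope of \eqref{coreq} is the number of parts above that interior, and
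its constant term is the sum of the parts below it. Compare the two runs adjacent
to $Q_i/\ell_i$. We find that $P$ has a group of exactly $\ell_i$ parts near
$Q_i/\ell_i$, with sum $D_i+\mu_i^\sigma$. These $r$ groups exhaust $P$, and
parts in different groups differ by at least two.

The same argument applies to the operator $y$, with every $\ell_i$ replaced by
$1$, with $G$ replaced by the identity, and with $\sigma$ replaced by $\id$. It
gives the stated type of $y$. In particular $y$ has $r$ blocks.

By a theorem of Basili \cite[Proposition 2.4]{Bas1}, applied after extending the
field if necessary, a partition that commutes with a partition having $r$ parts
is a union of at most $r$ AR partitions. Each of these lies within one of our $r$
groups. So every group is AR.
\end{proof}

\begin{theorem}\label{genthm}
Let $Q$ be $s$-generic, with $r$ parts. A partition $P$ with $s$ parts commutes
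with $Q$ over $\kk$ if and only if
\begin{equation}\label{geneq}
P=[Q_1+\delta_1]^{\ell_1}\cup\cdots\cup[Q_r+\delta_r]^{\ell_r}
\end{equation}
for some positive integers $\ell_i$ with sum $s$ and some
$\delta\in\Delta(\ell,\sigma)$, where $\sigma=\sigma(Q,\ell)$. Every
$\delta\in\Delta(\ell,\sigma)$ has the form
\begin{equation}\label{zoneq}
\delta=\sum_{\text{crossings }i<j}t_{ij}(\mathbf e_j-\mathbf e_i),
\qquad t_{ij}\in\{0,1,\ldots,2\ell_j\},
\end{equation}
where $\mathbf e_1,\ldots,\mathbf e_r$ is the standard basis. Every such sum in
which no index occurs in two nonzero terms belongs to $\Delta(\ell,\sigma)$.
\end{theorem}

\begin{proof}
{\bf Necessity.} Write $V=F/F'$ as in Lemma~\ref{liftlem}. The algebra $\tS$ acts
on $F\otimes K$. Put $\tF=\tS F$ and $\tF'=\tS F'$. By Lemma~\ref{conductorlem},
\[
y^{s-1}\tF\subset F\subset\tF,\qquad y^{s-1}\tF'\subset F'\subset\tF'.
\]
Let $D$ be the type of $y$ on $\tF/\tF'$. Apply Lemma~\ref{comparelem} to the
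natural map $V\to\tF/\tF'$ and to multiplication by $y^{s-1}$ in the other
direction. This gives $|D_i-Q_i|<s$ for all $i$. So $D$ has $r$ parts, all
greater than $1$ and far apart. In particular $\pi_\lambda(\tF/\tF')\ne0$ for
every slope $\lambda$, and Lemma~\ref{powerlem} forces $q=1$. Thus every slope is
an integer.

Both $\tF$ and $\tF'$ are direct sums of their components under the
$\pi_\lambda$. So $\tF$ has a basis whose $i$-th vector belongs to a single slope
$\ell_i$, and in which $\tF=\cO^r$ and $\tF'=y^D\cO^r$. We have $\sum\ell_i=s$.
The operator $G=Y^{-1}X=\sum_\lambda xy^{-\lambda}\pi_\lambda$ commutes with $Y$
and is a unit of $\tS$. So $G$ and $G'=y^{-D}Gy^D$ lie in $\GL_r(\cO)$. Since the
$D_i$ differ by at least $s$, the matrix $G$ is lower triangular and $G'$ is
upper triangular modulo $y^s$. The reductions of $G$, $G'$, $F$ and
$F_1=y^{-D}F'$ therefore form a local datum. Proposition~\ref{typeprop} gives
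$Q=D+\mu^{\id}$, and \eqref{geneq} with $\delta=\mu^\sigma-\mu^{\id}$.

\smallskip\noindent
{\bf Sufficiency.} Given a local datum, put $D=Q-\mu^{\id}$. Lift the entries of
$U$ and $U'$ to polynomials of degree less than $s$. Define $G_{ij}=U_{ij}$ for
$i\ge j$, and $G_{ij}=y^{D_i-D_j}U'_{ij}$ for $i<j$. Then $G$ and $y^{-D}Gy^D$
reduce to $U$ and $U'$, and Proposition~\ref{typeprop} supplies commuting
operators of the required types.

\smallskip\noindent
{\bf The form of $\delta$.} Pass from $\id$ to $\sigma$ by adjacent
transpositions, reversing each crossing once. At every stage, indices with equal
$\ell_i$ stay in their natural order. Consider the step that moves $j$ in front
of $i$. Let $T$ and $T'$ be the sets of indices before and after this pair. The
vector $\mu^\pi$ changes by $(t+t')(\mathbf e_j-\mathbf e_i)$, where
\[
t=a(T\cup\{i,j\})+a(T)-a(T\cup\{i\})-a(T\cup\{j\}),
\]
and $t'$ is given by the same expression in $a'$ and $T'$.

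Let $F\subset\cO^r$ be the preimage of $L$. Let $N\subset\cO^{\{i,j\}}$ be the
projection of $\{v\in F:\pr_Tv=0\}$. Then
\[
t=\dim\,(\pr_iN\oplus\pr_jN)/N=\dim\,\pr_jN/(N\cap\cO\mathbf e_j).
\]
Since $U$ is triangular and $\ell_i\neq\ell_j$, the module $N$ is stable under
$\diag(\theta_i,\theta_j)$, where $\theta_i=y^{\ell_i}U_{ii}$ and
$\theta_j=y^{\ell_j}U_{jj}$. So $(\theta_j-\theta_i)\pr_jN\subset N$. As
$\val(\theta_j-\theta_i)=\ell_j$, we get $0\le t\le\ell_j$. In the same way
$0\le t'\le\ell_j$. This proves \eqref{zoneq}.

Finally, suppose the nonzero $t_{ij}$ involve disjoint pairs. Write
$t_{ij}=t+t'$ with $0\le t,t'\le\ell_j$, and take $U=U'=1$. Let $L$ be spanned by
$\mathbf e_i+\mathbf e_j$ and $y^t\mathbf e_j$ for each such pair, together with
the remaining basis vectors. Define $L'$ likewise from $t'$. Both are stable
under $Y$, and the computation above gives the desired $\delta$.
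\end{proof}

When no two crossings share an index, Theorem~\ref{genthm} is an explicit
classification, valid over every field. We record two cases.

\begin{corollary}\label{explicitcor}
Let $Q$ be $s$-generic, and let $P$ have $s$ parts.
\begin{enumerate}[i.]
\item If $Q=(u,v)$, then $P$ commutes with $Q$ if and only if
$P=[u-t]^a\cup[v+t]^b$ with $a,b\geq1$ and $a+b=s$, where $t=0$ if $u/a>v/b$, and
$0\le t\le2b$ if $u/a<v/b$.
\item If $Q_i\ge sQ_{i+1}$ for all $i$, then $P$ commutes with $Q$ if and only if
it is an AR refinement of $Q$.
\end{enumerate}
\end{corollary}

\begin{proof}
There is at most one crossing in case i, and there is none in case ii.
\end{proof}

\begin{corollary}\label{countcor}
Fix $\kk$ and $r\le s$. The number of pairs of partitions of $n$, with $s$ and
$r$ parts, that commute over $\kk$ is $\gamma\,n^{r-1}+O(n^{r-2})$, where
$\gamma$ is a positive rational number. For $r=2$,
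\[
\gamma=\frac{s-1}2+\sum_{1\le b<s/2}\frac{b(s-2b)}s .
\]
\end{corollary}

\begin{proof}
The partitions $Q$ that are not $s$-generic lie within a bounded distance of
finitely many hyperplanes through the origin. There are $O(n^{r-2})$ of them, and
by Corollary~\ref{finitecor} they contribute $O(n^{r-2})$ pairs.

For $s$-generic $Q$, the parts of \eqref{geneq} lie within $3s$ of the numbers
$Q_i/\ell_i$. So $P$ determines $\ell$, and then $\delta$. Thus $Q$ has exactly
$\sum_\ell|\Delta(\ell,\sigma(Q,\ell))|$ partners. This number is positive,
because $0\in\Delta(\ell,\sigma)$. It is constant on each chamber cut out by the
rational hyperplanes $aQ_i=bQ_j$, for $1\le a,b\le s$. Counting lattice points in
these chambers gives the asymptotic formula.

For $r=2$ there are $n/2+O(1)$ partitions $(u,v)$, and each generic one has $s-1$
partners with $t=0$. For each $b<s/2$, there are $2b$ further partners when
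$b/s<v/n<1/2$.
\end{proof}

For comparison, the number of all pairs with $s$ and $r$ parts has order
$n^{r+s-2}$.

\begin{remark}[Dependence on $\kk$]
Whether $(m,m)$ commutes with $(m+1,m-1)$ over a finite field depends on that
field \cite[Proposition 4.12]{BrWi}, and the closing remark of \cite{IK} asks
about dependence on the characteristic for infinite fields. By
Theorems~\ref{pairthm} and~\ref{tuplethm}, any such dependence is confined to the
error term. Partitions that commute over one field have trimmings, of the stated
sizes, that commute over all fields.
\end{remark}

\end{document}
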